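\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\bf Uniqueness for multiple Walsh series converging over cubes\\ on the unit cube}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
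\end{center}

\begin{center}
We prove that a $d$-dimensional Walsh series converging over cubes to zero everywhere on $[0,1)^d$ has only zero coefficients. More generally, a series converging over cubes to a finite integrable function outside countably many coordinate hyperplanes is the Fourier series of that function. We determine which countable unions of sets of Dirichlet type are $U$-sets, and we obtain a related criterion for $\lambda$-convergence. It follows that Bari's union theorem fails for every $\lambda\ge1$ and that different $\lambda$ give different classes of $U$-sets. We also construct a closed $M$-set for convergence over squares all of whose small portions are $U$-sets.
\end{center}

Bibliography: 21 titles.

\section*{Introduction}

In 1870, G.~Cantor proved that a trigonometric series converging to zero everywhere has only zero coefficients. A set is a \emph{$U$-set} for a given system of functions if convergence to zero outside it leads to the same conclusion, and an \emph{$M$-set} otherwise. Ch.-J.~de la Vall\'ee Poussin showed that a series converging to a finite integrable function outside a countable set is the Fourier series of that function. N.K.~Bari showed that a countable union of closed $U$-sets is a $U$-set. See \cite{Bari}. All three theorems hold for one-dimensional Walsh series \cite{Shneider,AT,CS,Wade,SWS}. There it hardly matters whether the Walsh functions are defined on $[0,1)$ or on the dyadic group $\G$, since the two domains differ by a countable set.

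For $d\ge2$ the difference is substantial: the unit cube $[0,1)^d$ is obtained from $\G^d$ by removing a dense countable family of coordinate hyperplanes. For convergence over rectangles this causes no difficulty. V.A.~Skvortsov \cite{Skv73} and H.O.~Movsisyan \cite{Mov} proved that countable sets are $U$-sets, and the results of \cite{Skv73} also cover countable unions of coordinate hyperplanes. S.F.~Lukomskii \cite{Luk89} found further classes of $U$-sets, among them cylinders over one-dimensional $U$-sets. Unions of $U$-sets were studied by N.N.~Kholshchevnikova \cite{Kho}.

Convergence over cubes is a much weaker hypothesis. So is $\lambda$-convergence, in which the ratios of the sides of the rectangles are at most $\lambda$. Here the theory has been developed only on the group $\G^d$. Lukomskii proved that the empty set is a $U$-set for cubes (see the account in \cite{Kaz}), and he constructed a $U$-set for rectangles which is an $M$-set for cubes and for $\lambda$-convergence \cite{Luk92}. M.G.~Plotnikov proved that finite sets \cite{Pl07}, and then countable sets and certain Dirichlet sets \cite{Pl10}, are $U$-sets for cubes, and obtained theorems of de la Vall\'ee Poussin type \cite{Pl10,Pl19}. He also showed that finite unions of coordinate hyperplanes are $U$-sets for $\lambda$-convergence with $\lambda>1$ \cite{Pl17}. For cubes, the case of a line parallel to an axis was settled by Lukomskii \cite{Luk21}. The case of a coordinate plane of any dimension, and of certain diagonal and inclined planes, was settled in 2026 by A.D.~Kazakova \cite{Kaz}.

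These results do not reach the analogue of Cantor's theorem on the unit cube: \emph{must a multiple Walsh series that converges over cubes to zero everywhere on the unit cube be trivial?} This question is stated as open by Kazakova and Plotnikov in \cite{KP} and again in \cite{Kaz}.

Our main result, Theorem~\ref{T:cube}, answers it affirmatively in every dimension, and does so in the form of de la Vall\'ee Poussin. If a Walsh series converges over cubes to a finite integrable function on $[0,1)^d$ outside countably many coordinate hyperplanes, then it is the Fourier series of that function. Only the partial sums with indices $2^k+2^l$ are needed.

Theorem~\ref{T:crit} gives a necessary and sufficient condition for a countable union of sets of Dirichlet type, defined by products of Rademacher functions, to be a $U$-set for cubes. In particular, any countable union of coordinate and diagonal hyperplanes is a $U$-set.

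For $\lambda>1$ we treat unions of cylinders over arbitrary closed subsets of $\G$. Theorem~\ref{T:lambda} reduces the uniqueness problem for such unions to a condition on coefficients, apart from one borderline case. It has three consequences. A cylinder over a closed one-dimensional $U$-set is a $U$-set for every $\lambda>1$ (Corollary~\ref{C:cyl}). The union of two closed $U$-sets can be an $M$-set, for cubes and for every $\lambda$ (Corollary~\ref{C:Bari}). The class of closed $U$-sets increases strictly with $\lambda\in[1,\infty)$ (Corollary~\ref{C:scale}).

For cubes the statement about cylinders is false (Theorem~\ref{T:portion}). The same example shows, for $d=2$, that multiplicity is not a local property. It is a closed $M$-set whose intersection with every proper dyadic square is a $U$-set. This contrasts with the $M$-sets of \cite{KP}, whose non-empty portions are all $M$-sets.

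Let us describe the proof of Theorem~\ref{T:cube}. A standard category argument shows that a portion of the support of any counterexample lies in a hyperplane. One cannot now quote the theorem on a single hyperplane, because cubic sums are not local and the other hyperplanes remain exceptional. Instead we split $S_{2^k+2^l}$ into $2^d$ \emph{faces} and show that each face converges at every admissible point of its own lower-dimensional group. Unlike convergence over cubes, this property passes to portions and to their projections, so we can argue by induction on the dimension. The proof relies on the fact that $S_{2^k}$ is an average over a cube, and it gives no information about trigonometric series.

In \S\,\ref{S:prelim} we collect definitions and general facts. The exceptional sets are constructed in \S\,\ref{S:constr}. The lemmas about them are proved in \S\,\ref{S:lemmas}, and the theorems in \S\,\ref{S:main}.

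Averaging partial sums over points that differ in one binary digit is a device of Plotnikov \cite{Pl10}. It was developed further in \cite{Kaz}, and Lemma~\ref{L:faces} is close in spirit to the continuity properties of quasi-measures obtained in those two papers. Our treatment of Dirichlet sets follows \cite{Yon,Pl10,KP}. Lemma~\ref{L:Skv} is a finite form of the phenomenon behind Skvortsov's Walsh series with a subsequence of partial sums tending to zero everywhere \cite{Skv75}; for the trigonometric case see \cite{KO}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}

We put $\N_0:=\N\cup\{0\}$ and $1:d:=\{1,\dots,d\}$, where $d\ge2$ is fixed. The number of elements of $A$ is $\#A$, the indicator of $E$ is $\chi_E$, and $\one:=(1,\dots,1)$. Inequalities between vectors are understood coordinatewise.

For $A\subset1:d$ we put $A^c:=(1:d)\setminus A$. We write $\G^A$ for the product of the copies of $\G$ indexed by $A$, and $\bg_A$ for the projection of $\bg=(g^1,\dots,g^d)$ to $\G^A$. Everything defined below for $\G^d$ applies to $\G^A$. The group $\G^{\emptyset}$ is a single point of measure one, so functions and quasi-measures on it are numbers.

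\subsection{Basic definitions and preliminary facts}

\subsubsection{}
The group $\G$ consists of the sequences $x=(x_0,x_1,\dots)$ of zeros and ones, with digitwise addition $\oplus$ modulo~2. The normalized Haar measure of $E$ is $|E|$. An \emph{interval of rank $k$} is obtained by fixing $x_0,\dots,x_{k-1}$. A \emph{cube of rank $k$} is a product of such intervals, and $\Delta_k(\bg)$ is the one containing $\bg$. A \emph{step function of rank $k$} is a function constant on each cube of rank $k$.

A \emph{portion} of a closed set is a non-empty intersection of it with a cube. By Baire's theorem, if a non-empty closed set is covered by countably many closed sets, then one of them contains a portion of it.

The Rademacher and Walsh--Paley functions are $R_k(x):=(-1)^{x_k}$ and $W_n:=\prod_kR_k^{n_k}$, where $n=\sum n_k2^k$ is the binary expansion. Thus $W_mW_n=W_{m\oplus n}$. We put
\[
W_{\bn}(\bg):=\prod_{j=1}^dW_{n^j}(g^j),\qquad R_k^A(\bg):=\prod_{j\in A}R_k(g^j).
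\]

Let $Q\subset\G$ be the countable set of sequences that end in ones. The map $x\mapsto\sum x_k2^{-k-1}$ is a measure-preserving bijection of $\G\setminus Q$ onto $[0,1)$, and it defines the Walsh functions on $[0,1)$. Hence $[0,1)^d$ is identified with $(\G\setminus Q)^d$.

\subsubsection{}
The partial sums of a series $\sum_{\bn\in\N_0^d}a_{\bn}W_{\bn}$ are $S_{\bN}:=\sum_{\bn<\bN}a_{\bn}W_{\bn}$, and $S_N:=S_{N\one}$. For $\lambda\ge1$ let $\Gamma_\lambda$ be the set of vectors $\bN$ of positive integers with $\max_jN^j\le\lambda\min_jN^j$. The series \emph{$\lambda$-converges} at $\bg$ if $S_{\bN}(\bg)$ has a finite limit as $\bN\to\infty$ in $\Gamma_\lambda$. The case $\lambda=1$ is \emph{convergence over cubes}.

A set $Z$ of measure zero is a \emph{$V$-set} for a given type of convergence if every series converging outside $Z$ to a finite function $f\in L^1$ is the Fourier series of $f$ (cf.\ \cite{Pl19}). Every $V$-set is a $U$-set.

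\subsubsection{}
A \emph{quasi-measure} $\tau$ is a finitely additive complex function of cubes or, equivalently, a linear functional $\varphi\mapsto\la\tau,\varphi\ra$ on step functions. Integrable functions and finite measures are quasi-measures. Every Walsh series is the series of exactly one quasi-measure, determined by $\widehat\tau(\bn):=\la\tau,W_{\bn}\ra=a_{\bn}$. Its partial sums are
\[
S_{\bN}\tau(\bg)=\la\tau,D_{\bN}(\bg\oplus\cdot)\ra,\qquad
D_{\bN}(\bg):=\prod_jD_{N^j}(g^j),\qquad D_N:=\sum_{n<N}W_n .
\]
For a step function $\psi$ we put $\la\psi\tau,\varphi\ra:=\la\tau,\psi\varphi\ra$.

We say that $\tau$ \emph{vanishes} on an open set if $\tau(\Delta)=0$ for all cubes $\Delta$ in it. The complement of the largest such set is $\supp\tau$. By compactness, $\la\tau,\varphi\ra$ depends only on the values of $\varphi$ on $\supp\tau$.

\subsubsection{}
We use the standard identities \cite{SWS}
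\begin{gather}
D_{2^a}=2^a\chi_{\Delta_a(0)},\qquad D_{2^aM}(x)=D_{2^a}(x)\,D_M(x_a,x_{a+1},\dots),\label{E:D1}\\
D_{2^aM+r}=D_{2^aM}+W_{2^aM}D_r,\qquad 0\le r\le2^a.\label{E:D2}
\end{gather}
Thus $S_{2^a}\tau(\bg)=\tau(\Delta_a(\bg))/|\Delta_a(\bg)|$. For $w\in L^1$ the functions $S_{2^a}w$ tend to $w$ almost everywhere and in $L^1$, so they are uniformly integrable. If $N':=2^a\lfloor N/2^a\rfloor$, then
\begin{equation}\label{E:D3}
D_N(x)=W_{N'}(x)D_{N-N'}(x)\quad\text{and}\quad|D_N(x)|\le2^a\qquad\text{for }x\notin\Delta_a(0).
\end{equation}
Consequently, if $\rho$ is supported in a product $\prod_jE_j$ of closed sets and $\Delta_a(g^j)\cap E_j=\emptyset$ for every $j$, then
\begin{equation}\label{E:off}
|S_{\bN}\rho(\bg)|\le\sum_{\bN'\le\bm<\bN}|\widehat\rho(\bm)| ,
\end{equation}
where $\bN'$ is formed coordinatewise.

\subsection{Auxiliary results}

\begin{lem}\label{L:finite}
For each $c\in\N$ there is a constant $C=C(c,d)$ with the following property. If $\sigma$ is a quasi-measure on $\G^B$, $N=2^aM$ with $1\le M\le2^c$, and $\Delta$ is a cube of rank $a$, then
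\[
\max_{\Delta}|S_N\sigma|\le C\max_{\Delta\cap\supp\sigma}|S_N\sigma|,
\]
where a maximum over the empty set is zero.
\end{lem}

\begin{proof}
By \eqref{E:D1}, the values of $S_N\sigma$ on $\Delta$ depend only on $\chi_\Delta\sigma$, and deleting the first $a$ digits reduces the claim to the case $a=0$. Let $T$ be the union of the cubes of rank $c$ that meet $\supp\sigma$. The function $h:=S_{2^c}\sigma$ vanishes off $T$, and $S_M\sigma=S_Mh$ is a step function of rank $c$. So it suffices to bound $\max|S_Mh|$ by a multiple of $\max_T|S_Mh|$.

Both expressions are seminorms on the finite-dimensional space of step functions of rank $c$ vanishing off $T$. If the second is zero, then $\|S_Mh\|_2^2=\int_T\overline h\,S_Mh=0$, so the first is zero too. Hence the first is at most a constant times the second. There are only finitely many pairs $(T,M)$.
\end{proof}

\begin{lem}\label{L:Baire}
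Let $H\ne\emptyset$ and $Z_1,Z_2,\dots$ be closed subsets of $\G^B$. Let $\sigma_i$ be quasi-measures supported in $H$, and let $N_i=2^{a_i}M_i$, where $a_i\to\infty$ and the $M_i$ are bounded. Suppose that $S_{N_i}\sigma_i\to0$ in measure and that, for some non-negative $w\in L^1$,
\[
\sup_i\big(|S_{N_i}\sigma_i(\by)|-S_{2^{a_i}}w(\by)\big)<\infty\qquad\text{for all }\by\notin\bigcup_nZ_n .
\]
Then there is a cube $J$ meeting $H$ such that either $H\cap J$ lies in a single $Z_n$, or $\sigma_i(J')\to0$ for every cube $J'\subset J$.

In particular, if all $\sigma_i$ equal one quasi-measure $\sigma\neq0$, then a portion of $\supp\sigma$ lies in a single $Z_n$.
\end{lem}

\begin{proof}
The closed sets
\[
Y_p:=\{\by:\ |S_{N_i}\sigma_i(\by)|\le p+S_{2^{a_i}}w(\by)\text{ for all }i\},\qquad p\in\N,
\]
together with the $Z_n$, cover $H$. One of these sets contains a portion $H\cap J$. Suppose it is $Y_p$. The function $S_{2^{a_i}}w$ is constant on cubes of rank $a_i$, so for large $i$ Lemma~\ref{L:finite} gives
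\[
|S_{N_i}\sigma_i|\le C\,(p+S_{2^{a_i}}w)\qquad\text{everywhere on }J .
\]
The functions $S_{N_i}\sigma_i$ are therefore uniformly integrable on $J$, and they tend to zero in $L^1(J)$. For a cube $J'\subset J$ and large $i$ we have $\sigma_i(J')=\int_{J'}S_{N_i}\sigma_i$, which tends to zero.

For the last assertion take $H=\supp\sigma$. The second alternative would then mean that $\sigma$ vanishes on a cube meeting its support.
\end{proof}

Applying the lemma to $\chi_\Delta\tau$ with all $Z_n$ empty, we recover a known fact.

\begin{cor}\label{C:supp}
If $S_{2^k}\tau\to0$ at every point of an open set, then $\tau$ vanishes on that set.
\end{cor}

\section{Construction of the exceptional sets and of a null-series}\label{S:constr}

\subsection{Two types of unions}

We consider at most countable unions $Z=\bigcup_nZ_n\subset\G^d$ of two types. In a \emph{union of Dirichlet type},
\begin{equation}\label{E:Dir}
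Z_n=\{\bg:\ R_k^{A_n}(\bg)=\eps_{n,k}\text{ for all }k\in K_n\},
\end{equation}
where $A_n\subset1:d$ is non-empty, $K_n\subset\N_0$ is infinite, and $\eps_{n,k}=\pm1$. For $K_n=\N_0$ these are the sets $\{\bigoplus_{j\in A_n}g^j=\mathrm{const}\}$. They include the \emph{coordinate hyperplanes} $\{g^j=q\}$ and the \emph{diagonal hyperplanes} $\{g^i\oplus g^j=q\}$.

In a \emph{union of cylinders},
\begin{equation}\label{E:cyl}
Z_n=\{\bg:\ g^{j_n}\in E_n\},\qquad A_n:=\{j_n\},
\end{equation}
where $E_n\subset\G$ is a closed set of measure zero.

In both cases $Z_n$ depends only on the coordinates in $A_n$, so we may regard it as a closed subset of $\G^B$ whenever $B\supset A_n$. Put
\[
X_B:=\G^B\setminus\bigcup_{n:\,A_n\subset B}Z_n .
\]
This set has full measure, and for $B'\subset B$ its projection to $\G^{B'}$ lies in $X_{B'}$. Moreover,
\begin{equation}\label{E:slice}
\text{if }A\ne\emptyset\text{ and }\by\in X_{A^c},\text{ then }(\bx,\by)\notin Z\text{ for almost all }\bx\in\G^A .
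\end{equation}
Indeed, the section of $Z_n$ at $\by$ is empty if $A_n\subset A^c$ and has measure zero otherwise.

For a union of Dirichlet type, call $K\subset\N_0$ \emph{admissible for $B$} if $K\cap K_{n_1}\cap\dots\cap K_{n_s}$ is infinite whenever $s\ge0$ and $A_{n_1},\dots,A_{n_s}$ are pairwise disjoint subsets of $B$. If $K$ is admissible for $B$ and $A_n\subset B$, then $K\cap K_n$ is admissible for $B\setminus A_n$.

For a union of cylinders, a \emph{transversal product} is a set $E_{n_1}\times\dots\times E_{n_s}$ with $s\ge1$ and distinct $j_{n_1},\dots,j_{n_s}$. A closed set $P\subset\G^A$ is \emph{$\nu$-thin} if it supports no quasi-measure $\rho\ne0$ such that $\widehat\rho(\bm)\to0$ as $\bm\to\infty$ in $\Gamma_\nu$. A closed subset of $\G$ is $\nu$-thin exactly when it is a $U$-set. This classical fact follows from \eqref{E:off} and Corollary~\ref{C:supp}. Such a set has measure zero, since the coefficients of its indicator tend to zero.

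\subsection{The set $\Omega$}\label{S:Omega}

This subsection is used only for Theorem~\ref{T:portion}.

\begin{lem}\label{L:Skv}
For every $\eps>0$ there are integers $n$ and $1\le M<2^n$ and a step function $h$ of rank $n$ on $\G$ such that $\widehat h(0)=1$, $\widehat h(M)=0$, and $|S_Mh|\le\eps$ wherever $h\neq0$.
\end{lem}

\begin{proof}
Let $\mathcal P_M$ be the real span of $W_0,\dots,W_{M-1}$. For each $p\ge0$, with $n=2p$, we construct an integer $0\le M<2^n$, a union $T$ of intervals of rank $n$, and $b\in\mathcal P_M$ such that:
\begin{enumerate}
\item[(i)] no non-zero element of $\mathcal P_{M+1}$ vanishes on $T$;
\item[(ii)] $|b|\le1$ on $T$;
\item[(iii)] $\|b\|_1\ge p/2$ and $\int b\ge(p-1)/2$.
\end{enumerate}
For $p=0$ take $M=0$, $T=\G$, $b=0$. To pass from $p$ to $p+1$, put $Y:=T\cap\{x_n=0\}$. Let $s:=1$ where $b\ge0$ and $s:=-1$ elsewhere, and define
\[
M':=2^{n+1}+M,\qquad T':=Y\cup\{sR_{n+1}=-1\},\qquad b':=(|b|+1)\chi_{\G\setminus Y}+R_{n+1}b .
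\]
Then $b'\in\mathcal P_{M'}$.

An element of $\mathcal P_{M'+1}$ has the form $v+R_{n+1}z$, with $v$ of rank $n+1$ and $z\in\mathcal P_{M+1}$. Suppose it vanishes on $T'$. Then $z=0$ on $Y$. As $z$ has rank $n$, it vanishes on $T$, so $z=0$. Since $T'$ meets every interval of rank $n+1$, also $v=0$. This proves (i). Property (ii) holds because $|b'|=|b|$ on $Y$ and $b'=1$ on $T'\setminus Y$. Finally, $b'>0$ off $Y$ and $|Y|\le1/2$, so
\[
\|b'\|_1=\|b\|_1+|\G\setminus Y|\ge\|b\|_1+\tfrac12,\qquad
\int b'=\|b\|_1-\int_Y|b|+|\G\setminus Y|\ge\|b\|_1 .
\]
This proves (iii).

Choose $p$ with $(p-1)/2\ge1/\eps$. The operator $S_{M+1}$ maps the real step functions of rank $n$ vanishing off $T$ onto $\mathcal P_{M+1}$, because an element of $\mathcal P_{M+1}$ orthogonal to the image vanishes on $T$. Take such a function $h$ with $S_{M+1}h=b/\int b$.
\end{proof}

Write $\|\varphi\|_*:=\sum_m|\widehat\varphi(m)|$. We define integers $l_i$ and step functions $\rho_i$, $\mu_i$ of rank $l_i$ with mean one, starting from $l_1=0$ and $\rho_1=\mu_1=1$. At step $i$, take $n_i$, $M_i$, $h_i$ from Lemma~\ref{L:Skv} with $\eps=1/(i\|\rho_i\|_\infty)$, and put $\delta_i:=1/(i\|\rho_i\|_*\|h_i\|_*)$. For a large even number $L>2n_i$ let
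\[
l_{i+1}:=l_i+L,\quad t_i:=l_{i+1}-n_i,\quad N_i:=2^{t_i}M_i,\quad s_i:=l_i+L/2,\quad p_i:=2^{l_i}L^2 .
\]
We take $L$ so large that
\begin{equation}\label{E:size}
p_i2^{s_i}\le N_i/i\qquad\text{and}\qquad 2^{L+1}e^{-\delta_i^2L^2/2}+L^42^{-L/2}<1 .
\end{equation}

Choose $L^2$ strings $(y_{l_i},\dots,y_{l_{i+1}-1})$ independently and uniformly among those on which $W_{N_i}=1$. The first $L/2$ digits of a string are unconstrained. Each character of the group of strings other than $1$ and $W_{N_i}$ takes the values $\pm1$ with equal probability. By Hoeffding's inequality and the second condition in \eqref{E:size}, there is a choice with two properties: any two strings differ within their first $L/2$ digits, and the average of each such character over the strings has modulus at most $\delta_i$.

Let $\beta_i$ be the indicator of the set of $y\in\G$ containing one of the chosen strings in these positions, normalized to have mean one. Then $|\widehat\beta_i(m)|\le\delta_i$ for $m\ne0,N_i$. Put
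\[
\rho_{i+1}(x):=\rho_i(x)\,h_i(x_{t_i},x_{t_i+1},\dots),\qquad \mu_{i+1}:=\mu_i\beta_i,\qquad
\Omega:=\bigcap_i\{\mu_i\ne0\}.
\]
The new factors have mean one and do not involve the first $l_i$ digits. Hence there are quasi-measures $\rho$ and $\mu$ with $S_{2^{l_i}}\rho=\rho_i$ and $S_{2^{l_i}}\mu=\mu_i$. Here $\mu$ is a probability measure supported in $\Omega$. The series of $\rho\otimes\mu$ will be our null-series. The closed set $\Omega$ has measure zero and the following properties.
\begin{enumerate}
\item[($\Omega$1)] $W_{N_i}=1$ on $\Omega$ for every $i$.
\item[($\Omega$2)] At most $p_i$ intervals of rank $l_{i+1}$ meet $\Omega$, and no two of them lie in the same interval of rank $s_i$.
\end{enumerate}

\section{Auxiliary lemmas}\label{S:lemmas}

In the first two lemmas $Z$ is a union of Dirichlet type. Let $\sigma$ be a quasi-measure on $\G^B$, let $A\subset B$, and let $\varphi$ be a step function on $\G^A$. The corresponding \emph{face} of $\sigma$ is the sequence
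\[
P_k[A,\varphi]\sigma(\by):=\big\la\sigma,\ (\varphi R_k^A)\otimes D_{2^k\one}(\by\oplus\cdot)\big\ra,\qquad\by\in\G^{B\setminus A},\quad k\in\N_0 .
\]
Its $k$-th term is a step function of rank $k$, and $P_k[\emptyset,1]\sigma=S_{2^k}\sigma$.

A sequence $(u_k)$ of step functions on $\G^{B'}$ is \emph{negligible along $K$} if $u_k\to0$ in measure as $k\to\infty$ in $K$, and there is a non-negative $w\in L^1(\G^{B'})$ such that
\[
\sup_{k\in K}\big(|u_k(\by)|-S_{2^k}w(\by)\big)<\infty\qquad\text{for every }\by\in X_{B'} .
\]
This property is preserved if we shrink $K$, change finitely many terms, or multiply the terms by step functions of modulus at most one.

\begin{lem}\label{L:faces}
Let $\tau$ be a quasi-measure on $\G^d$ and $f\in L^1(\G^d)$. Suppose that for every $\bg\notin Z$ the sums $S_N\tau(\bg)$ tend to the finite value $f(\bg)$ as $N\to\infty$ through the numbers $2^k+2^l$, $0\le l\le k$. Then all faces of $\tau-f$ are negligible along $\N_0$.
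\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{E:face0}
P_k[A,\varphi]\tau(\by)\to0\qquad\text{for every }A\ne\emptyset,\text{ every }\varphi\text{ and every }\by\in X_{A^c}.
\end{equation}
By \eqref{E:D2}, $D_{2^k+2^l}=D_{2^k}+R_kD_{2^l}$ for $k\ge l$. Multiplying out the $d$ kernels, we obtain
\begin{equation}\label{E:expand}
S_{2^k+2^l}\tau(\bg)-S_{2^k}\tau(\bg)=\sum_{\emptyset\ne B\subset1:d}2^{l\#B}\,R_k^B(\bg)\,P_k[B,\chi_{\Delta_l(\bg_B)}]\tau(\bg_{B^c}).
\end{equation}

We argue by downward induction on $\#A$. By linearity we may take $\varphi=\chi_I$, where $I\subset\G^A$ is a cube of rank $l$. Fix $\by\in X_{A^c}$, and for $\bx\in I$ let $U_k(\bx)$ be the value of \eqref{E:expand} at $(\bx,\by)$. Since $2^k=2^{k-1}+2^{k-1}$, the hypothesis and \eqref{E:slice} show that $U_k\to0$ almost everywhere on $I$, and hence in measure.

Let $V_k(\bx)$ be the average of $R_k^AU_k$ over the $2^{\#A}$ points obtained from $\bx$ by changing, in all possible ways, the digits with number $k$ of its coordinates. These changes preserve $I$ and the measure, so $V_k\to0$ in measure on $I$. The last factor in each term of \eqref{E:expand} does not depend on the digits with number $k$. The averaging therefore removes all terms except those with $B\supset A$, and
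\[
V_k(\bx)=\sum_{B\supset A}2^{l\#B}\,R_k^{B\setminus A}(\by)\,P_k[B,\chi_{I\times\Delta_l(\by_{B\setminus A})}]\tau(\by_{B^c}).
\]
The right-hand side does not depend on $\bx\in I$, so it is a numerical sequence tending to zero. The terms with $B\ne A$ tend to zero by the induction hypothesis, because $\by_{B^c}\in X_{B^c}$. (For $A=1:d$ there are no such terms.) The remaining term is $2^{l\#A}P_k[A,\chi_I]\tau(\by)$. This proves \eqref{E:face0}.

Next, for $A\ne\emptyset$ we have $P_k[A,\varphi]f=S_{2^k}f_k$, where
\[
f_k(\by):=\int\varphi(\bx)R_k^A(\bx)f(\bx,\by)\,d\bx,\qquad |f_k(\by)|\le w(\by):=\|\varphi\|_\infty\int|f(\bx,\by)|\,d\bx .
\]
By the Riemann--Lebesgue lemma and dominated convergence, $\|f_k\|_1\to0$. Hence $P_k[A,\varphi]f$ tends to zero in $L^1$ and is dominated by $S_{2^k}w$. Together with \eqref{E:face0}, this shows that $P_k[A,\varphi](\tau-f)$ is negligible.

Finally, let $A=\emptyset$. Both $S_{2^k}\tau$ and $S_{2^k}f$ tend to $f$ almost everywhere. The first sequence is bounded at each point outside $Z$, and $|S_{2^k}f|\le S_{2^k}|f|$. So this face is negligible too.
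\end{proof}

\begin{lem}\label{L:ind}
Let $K$ be admissible for $B$, and let $\sigma$ be a quasi-measure on $\G^B$ all of whose faces are negligible along $K$. Then $\sigma=0$.
\end{lem}

\begin{proof}
We use induction on $\#B$. If $B=\emptyset$, then $\sigma$ is a number and the constant sequence $P_k[\emptyset,1]\sigma=\sigma$ tends to zero.

Let $B\neq\emptyset$, and suppose that $F:=\supp\sigma$ is non-empty. The face $S_{2^k}\sigma$ is negligible along $K$. By Lemma~\ref{L:Baire}, some portion $F\cap\Delta$ lies in a set $Z_n$ with $A_n\subset B$. Put $B':=B\setminus A_n$ and write $\Delta=I\times J$ with $I\subset\G^{A_n}$ and $J\subset\G^{B'}$. Fix a cube $I'\subset I$, and define a quasi-measure $\sigma'$ on $\G^{B'}$ by
\[
\la\sigma',\psi\ra:=\la\sigma,\chi_{I'}\otimes\chi_J\psi\ra .
\]

Let $A\subset B'$, and write $J=J_1\times J_2$ with $J_1\subset\G^A$ and $J_2\subset\G^{B'\setminus A}$. Let $k\in K\cap K_n$ be at least the rank of $\Delta$. Then
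\[
P_k[A,\varphi]\sigma'(\by)=\big\la\sigma,\ \chi_{I'}\otimes(\chi_{J_1}\varphi R_k^A)\otimes\chi_{J_2}D_{2^k\one}(\by\oplus\cdot)\big\ra .
\]
The test function vanishes off $\Delta$, and $\eps_{n,k}R_k^{A_n}=1$ on $F\cap\Delta$. So multiplying the test function by $\eps_{n,k}R_k^{A_n}$ does not change the value. Also $\chi_{J_2}D_{2^k\one}(\by\oplus\cdot)=\chi_{J_2}(\by)D_{2^k\one}(\by\oplus\cdot)$ by \eqref{E:D1}. Thus
\[
P_k[A,\varphi]\sigma'(\by)=\eps_{n,k}\,\chi_{J_2}(\by)\,P_k[A_n\cup A,\ \chi_{I'}\otimes\chi_{J_1}\varphi]\sigma(\by).
\]
Hence every face of $\sigma'$ is negligible along $K\cap K_n$, and this set is admissible for $B'$. By the induction hypothesis, $\sigma'=0$. Since $I'$ was arbitrary, $\sigma$ vanishes on $\Delta$, which contradicts $F\cap\Delta\ne\emptyset$.
\end{proof}

\begin{lem}\label{L:lambda}
Let $Z$ be a union of cylinders and let $1<\nu<\lambda$. Suppose that the series of $\tau$ $\lambda$-converges outside $Z$ to a finite function $f\in L^1$, and put $\sigma:=\tau-f$. Let $A\ne\emptyset$, and let $I\times J\subset\G^A\times\G^{A^c}$ be a cube meeting $\supp\sigma$. Denote by $H$ the projection of $(I\times J)\cap\supp\sigma$ to $\G^{A^c}$. Then there is a cube $J_0\subset J$ meeting $H$ such that either $H\cap J_0\subset Z_n$ for some $n$ with $j_n\notin A$, or
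\begin{equation}\label{E:coef}
\la\sigma,\chi_IW_{\bm}\otimes\chi_{J'}\ra\to0\quad\text{as }\bm\to\infty\text{ in }\Gamma_\nu,\qquad\text{for every cube }J'\subset J_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $l$ be the rank of $I\times J$, and choose $c\in\N$ with $1-2^{-c}\ge1/\nu$. For $\bm\in\Gamma_\nu\subset\N^A$ put
\[
m:=\max_jm^j,\qquad a:=\lfloor\log_2m\rfloor-c,\qquad N:=2^a\lfloor m/2^a\rfloor .
\]
We discard the finitely many $\bm$ with $a<l$. Then $N=2^aM$ with $M<2^{c+1}$, and $m/\nu\le N\le m$. For a quasi-measure $\theta$ on $\G^d$ define $\theta_{\bm}$ on $\G^{A^c}$ by $\la\theta_{\bm},\psi\ra:=\la\theta,\chi_IW_{\bm}\otimes\chi_J\psi\ra$. The quasi-measures $\sigma_{\bm}$ are supported in $H$. By \eqref{E:D1},
\[
S_N\tau_{\bm}(\by)=\chi_J(\by)\,\la\tau,\chi_IW_{\bm}\otimes D_{N\one}(\by\oplus\cdot)\ra .
\]

The function $\chi_IW_{\bm}$ is an average of functions $\pm W_{\bm'}$, where $\bm'$ differs from $\bm$ only in the lowest $l$ binary digits of its coordinates. Given $\by\in X_{A^c}$, choose $\bx$ with $(\bx,\by)\notin Z$. Then
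\[
W_{\bm'}(\bx)\,\la\tau,W_{\bm'}\otimes D_{N\one}(\by\oplus\cdot)\ra
=\sum_{\boldsymbol\eta\in\{0,1\}^A}(-1)^{\#A-\sum_j\eta^j}S_{(\bm'+\boldsymbol\eta,\,N\one)}\tau(\bx,\by).
\]
All coordinates of the indices on the right lie in $[m/\nu-2^l,\,m+2^l]$, so for large $m$ these indices belong to $\Gamma_\lambda$. Each partial sum tends to $f(\bx,\by)$, and the signs add up to zero. Thus $S_N\tau_{\bm}(\by)\to0$ for every $\by\in X_{A^c}$.

As in Lemma~\ref{L:faces}, $|f_{\bm}|\le w:=\int|f(\bx,\cdot)|\,d\bx$ and $\|f_{\bm}\|_1\to0$. By \eqref{E:D1}, $|D_N|\le2^{c+1}D_{2^a}$. Hence $S_Nf_{\bm}$ tends to zero in $L^1$ and is dominated by $2^{(c+1)d}S_{2^a}w$. Now apply Lemma~\ref{L:Baire} to the quasi-measures $\sigma_{\bm}$, arranged in a sequence, and to the sets $Z_n$ with $j_n\notin A$. Since $H\subset J$, the resulting cube may be taken inside $J$.
\end{proof}

\begin{lem}\label{L:small}
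Let $I\subset\G$ be an interval of rank $1$. Let $\tau\ne0$ be a quasi-measure on $\G^2$ whose series converges over squares to zero outside $I\times\Omega$. Then there are an interval $J$ and a constant $C$ such that $\tau$ does not vanish on $\G\times J$ and, for each interval $J'\subset J$ and all sufficiently large $i$,
\[
|\la\tau,W_m\otimes\chi_{J'}\ra|\le Cp_i/N_i\qquad\text{whenever }N_i\le m<2^{l_{i+1}} .
\]
\end{lem}

\begin{proof}
By Corollary~\ref{C:supp}, $\supp\tau\subset I\times\Omega$. Let $H\subset\Omega$ be the projection of $\supp\tau$ to the second coordinate, and put $\la\tau_m,\psi\ra:=\la\tau,W_m\otimes\psi\ra$. Since $W_{2r}=\pm W_{2r+1}$ on $I$, it suffices to consider odd $m$.

Fix $x\notin I$. By \eqref{E:D3} with $a=1$, we have $D_m(x\oplus\cdot)=\pm W_m$ on $I$. Hence $|S_m\tau_m(y)|=|S_m\tau(x,y)|\to0$ for every $y\in\G$. By Baire's theorem there are an interval $J$ meeting $H$ and a constant $C_0$ such that $|S_m\tau_m|\le C_0$ on $H\cap J$ for all odd $m$. Fix $y^*\in J\setminus\Omega$, and enlarge $C_0$ so that the bound also holds at $y^*$. By \eqref{E:D3} with $a$ equal to the rank of $J$, the function $S_m(\chi_{\G\setminus J}\tau_m)$ is a constant multiple of one Walsh function on $J$. Denote its modulus on $J$ by $\kappa_m$.

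Let $i\ge4$ be so large that $l_{i+1}$ exceeds the rank of $J$ and $\Delta_{s_i}(y^*)\cap\Omega=\emptyset$. Let $m$ be odd with $N_i\le m<2^{l_{i+1}}$. Denote by $J_1,\dots,J_p$ the intervals of rank $l_{i+1}$ in $J$ that meet $H$, so that $p\le p_i$. Choose $y_r\in J_r\cap H$ and put $\gamma:=\max_r|\tau_m(J_r)|$. Then
\[
S_m(\chi_J\tau_m)(y)=\sum_{r=1}^pD_m(y\oplus y_r)\,\tau_m(J_r).
\]
Taking $y=y^*$ and using \eqref{E:D3}, we get $\kappa_m\le C_0+p_i2^{s_i}\gamma$. Now take $y=y_r$, where $|\tau_m(J_r)|=\gamma$. We have $D_m(0)=m$, while by ($\Omega$2) the other values of the kernel in the sum have modulus at most $2^{s_i}$. Using \eqref{E:size}, we obtain
\[
N_i\gamma\le m\gamma\le C_0+\kappa_m+p_i2^{s_i}\gamma\le2C_0+2N_i\gamma/i .
\]
Thus $\gamma\le4C_0/N_i$. As soon as $l_{i+1}$ exceeds the rank of $J'$, we have $|\tau_m(J')|\le p_i\gamma$, and the lemma follows.
\end{proof}

\section{Main results}\label{S:main}

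\begin{theorem}\label{T:cube}
Let $d\ge2$, and let $E\subset[0,1)$ be at most countable. Suppose that a $d$-dimensional Walsh series converges over cubes at every point of $([0,1)\setminus E)^d$ to a finite function $f\in L^1([0,1)^d)$. Then it is the Fourier--Walsh series of $f$. In particular, a Walsh series converging over cubes to zero everywhere on $[0,1)^d$ has only zero coefficients.

It is enough to assume convergence of the cubic sums with indices $2^k+2^l$, $0\le l\le k$.
\end{theorem}

\begin{proof}
Regard $E$ as a subset of $\G\setminus Q$. Let $Z$ be the union of the hyperplanes $\{g^j=q\}$ with $j\in1:d$ and $q\in E\cup Q$. This is a union of Dirichlet type with all $K_n=\N_0$, so $\N_0$ is admissible for $1:d$. The quasi-measure $\tau$ of the series satisfies the hypothesis of Lemma~\ref{L:faces}. Hence all faces of $\tau-f$ are negligible, and $\tau=f$ by Lemma~\ref{L:ind}.
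\end{proof}

\begin{rem}
Since $E$ may contain the dyadic rationals, the theorem does not depend on how the Walsh functions are defined at their jumps or at the point $1$.

The exponent $l$ cannot be confined to a bounded range. Let $q\ne q'$ be points of $Q$ with the same first $L$ digits. Let $\tau$ be the difference of the unit masses at $q$ and $q'$ in the first variable, multiplied by the Haar measure in the others. By \eqref{E:D1} and \eqref{E:D2}, at each point of $[0,1)^d$ we have $S_{2^k}\tau=S_{2^k+2^l}\tau=0$ for all $l\le L$ and all large $k$.
\end{rem}

\begin{theorem}\label{T:crit}
For a union $Z$ of Dirichlet type \eqref{E:Dir}, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $Z$ is a $V$-set for convergence over cubes.
\item[\rm(b)] $Z$ is a $U$-set for convergence over cubes.
\item[\rm(c)] $K_{n_1}\cap\dots\cap K_{n_s}$ is infinite whenever $A_{n_1},\dots,A_{n_s}$ are pairwise disjoint.
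\end{enumerate}
\end{theorem}

\begin{proof}
Condition (c) says that $\N_0$ is admissible for $1:d$. So (c) implies (a) by Lemmas~\ref{L:faces} and~\ref{L:ind}. Clearly (a) implies (b).

Suppose that (c) fails for $n_1,\dots,n_s$. On $\G^{A_{n_r}}$ consider the Riesz product
\[
\theta_r:=\prod_{k\in K_{n_r}}\big(1+\eps_{n_r,k}R_k^{A_{n_r}}\big),
\]
which is a probability measure supported in $Z_{n_r}$. If $k\notin K_{n_r}$, it has no non-zero coefficient whose largest index lies in $[2^k,2^{k+1})$. In that case $S_N\theta_r=S_{2^k}\theta_r$ for $2^k\le N<2^{k+1}$.

Let $\tau$ be the product of $\theta_1,\dots,\theta_s$ and of the Haar measure in the remaining variables. If $\bg\notin Z$, then $S_{2^k}\theta_r(\bg_{A_{n_r}})=0$ for all $r$ and all large $k$. Every large $k$ lies outside at least one $K_{n_r}$. Therefore $S_N\tau(\bg)=\prod_rS_N\theta_r(\bg_{A_{n_r}})=0$ for all large $N$. Since $\widehat\tau(\mathbf 0)=1$, the set $Z$ is an $M$-set.
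\end{proof}

Adding countably many coordinate hyperplanes to $Z$ does not affect (c). Hence the same criterion holds on the unit cube.

\begin{theorem}\label{T:lambda}
Let $Z$ be a union of cylinders \eqref{E:cyl}.
\begin{enumerate}
\item[\rm(a)] If $1<\nu<\lambda$ and all transversal products are $\nu$-thin, then $Z$ is a $V$-set for $\lambda$-convergence.
\item[\rm(b)] If $1\le\lambda<\nu$ and some transversal product is not $\nu$-thin, then $Z$ is an $M$-set for $\lambda$-convergence.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let the series of $\tau$ $\lambda$-converge outside $Z$ to a finite $f\in L^1$. Suppose that $\sigma:=\tau-f$ has non-empty support $F$. Lemma~\ref{L:Baire}, applied to $S_{2^k}\sigma$ with $w=|f|$, gives a portion of $F$ lying in some $Z_n$. Choose a portion $F\cap\Delta$ lying in $Z_{n_1}\cap\dots\cap Z_{n_s}$, where $j_{n_1},\dots,j_{n_s}$ are distinct and $s$ is as large as possible. Put $A:=\{j_{n_1},\dots,j_{n_s}\}$, write $\Delta=I\times J$, and apply Lemma~\ref{L:lambda}.

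Under the first alternative of that lemma, the non-empty set $F\cap(I\times J_0)$ would also lie in some $Z_n$ with $j_n\notin A$. It contains a portion of $F$, and this contradicts the maximality of $s$. So \eqref{E:coef} holds.

For each cube $J'\subset J_0$, the quasi-measure $\varphi\mapsto\la\sigma,\chi_I\varphi\otimes\chi_{J'}\ra$ is supported in $E_{n_1}\times\dots\times E_{n_s}$, and its coefficients tend to zero in $\Gamma_\nu$. By thinness it is zero. Thus $\sigma$ vanishes on $I\times J_0$, although this set meets $F$. This contradiction shows that $\tau=f$.

(b) Let $\theta\ne0$ be supported in a transversal product in $\G^A$, with coefficients tending to zero in $\Gamma_\nu$. Regard its series as a $d$-dimensional series independent of the remaining variables. Let $\bg\notin Z$. By \eqref{E:off}, there is $a=a(\bg)$ such that $|S_{\bN}(\bg)|$ is at most the sum of the moduli of at most $2^{ad}$ coefficients of $\theta$, whose indices are within $2^a$ of $\bN_A$ in each coordinate. For large $\bN\in\Gamma_\lambda$ these indices lie in $\Gamma_\nu$. Hence the series $\lambda$-converges to zero at $\bg$.
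\end{proof}

Theorem~\ref{T:lambda} leaves undecided the borderline case in which all transversal products are $\nu$-thin for every $\nu>\lambda$, but this holds for no $\nu\in(1,\lambda)$.

\begin{cor}\label{C:cyl}
Let $E\subset\G$ be a countable union of closed $U$-sets, and let $Y$ be a countable union of coordinate hyperplanes. Then $(\G^{d-1}\times E)\cup Y$ is a $V$-set for $\lambda$-convergence for every $\lambda>1$.
\end{cor}

\begin{proof}
A point of $\G$ is a $U$-set. So in any transversal product one factor is a closed $U$-set and all the others are points. For a quasi-measure $\theta$ supported in such a product, $\widehat\theta(\bm)=\pm\widehat\theta_1(m^j)$, where $\theta_1$ is its projection to the first-mentioned factor and $j$ is the corresponding coordinate. If $\widehat\theta(m\one)\to0$, then $\theta_1=0$ and so $\theta=0$. Thus all transversal products are $\nu$-thin for every $\nu$, and Theorem~\ref{T:lambda}(a) applies.
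\end{proof}

\begin{cor}\label{C:Bari}
There are two closed subgroups of $\G^d$ such that, for every $\lambda\ge1$, each of them is a $U$-set for $\lambda$-convergence while their union is an $M$-set.
\end{cor}

\begin{proof}
Let $K_1$ be the set of even squares and $K_2$ the set of odd squares. For $r=1,2$ put $E_r:=\{x:\ x_k=0\text{ for }k\in K_r\}$ and $Z_r:=\{\bg:\ g^r\in E_r\}$. By Theorem~\ref{T:crit}, each $Z_r$ is a $U$-set for cubes, and hence for every $\lambda$.

Let $m^1,m^2\ge1$. The Haar measure of $E_1\times E_2$ can have a non-zero coefficient at $(m^1,m^2)$ only if $\lfloor\log_2m^r\rfloor\in K_r$ for $r=1,2$. Each $\Gamma_\nu$ contains only finitely many such indices. So $E_1\times E_2$ is not $\nu$-thin for any $\nu$, and Theorem~\ref{T:lambda}(b) applies.
\end{proof}

\begin{cor}\label{C:scale}
For every $\lambda_0>1$ there is a closed set in $\G^d$ which is an $M$-set for $\lambda$-convergence when $1\le\lambda<\lambda_0$ and a $U$-set when $\lambda>\lambda_0$.
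\end{cor}

\begin{proof}
Put $m_i:=2^{i^2}$ and $n_i:=\lfloor\lambda_0m_i\rfloor$, and let
\[
E_1:=\bigcap_i\{W_{m_i}=1\},\qquad E_2:=\bigcap_i\{W_{n_i}=1\},\qquad Z:=\{\bg:\ g^1\in E_1\text{ or }g^2\in E_2\}.
\]
If $\theta$ is supported in $E_1\times E_2$, then $\widehat\theta(m,n)=\widehat\theta(m\oplus m_i,n\oplus n_i)$. For fixed $m,n$ and $\nu>\lambda_0$, the latter index lies in $\Gamma_\nu$ for all large $i$. Hence $E_1\times E_2$ is $\nu$-thin for $\nu>\lambda_0$. The same argument applies to $E_1$ and $E_2$.

The coefficients of the Haar measure of $E_1\times E_2$ vanish unless $m$ is a $\oplus$-sum of numbers $m_i$ and $n$ is a $\oplus$-sum of numbers $n_i$. If the last summands are $m_i$ and $n_{i'}$, then $m=(1+o(1))m_i$ and $n=(\lambda_0+o(1))m_{i'}$. For $\nu<\lambda_0$, only finitely many such pairs lie in $\Gamma_\nu$, so $E_1\times E_2$ is not $\nu$-thin. Both assertions now follow from Theorem~\ref{T:lambda}.
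\end{proof}

\begin{theorem}\label{T:portion}
The set $\Omega$ constructed in \S\,\ref{S:Omega} is a closed one-dimensional $U$-set with the following properties.
\begin{enumerate}
\item[\rm(a)] For every $d\ge2$, the cylinder $\G^{d-1}\times\Omega$ is an $M$-set for convergence over cubes and a $U$-set for $\lambda$-convergence for every $\lambda>1$.
\item[\rm(b)] For each of the two intervals $I$ of rank $1$, the set $I\times\Omega\subset\G^2$ is a $U$-set for convergence over squares.
\end{enumerate}
In particular, the $M$-set $\G\times\Omega$ is the union of two disjoint closed $U$-sets that are translates of each other.
\end{theorem}

\begin{proof}
By ($\Omega$1), a quasi-measure $\theta$ supported in $\Omega$ satisfies $\widehat\theta(m)=\widehat\theta(m\oplus N_i)$ for all $i$. If its coefficients tend to zero, it is therefore zero. So $\Omega$ is a $U$-set, and the statement on $\lambda>1$ follows from Corollary~\ref{C:cyl}.

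(a) The series of $\rho\otimes\mu$ has constant term $1$. It suffices to show that
\[
S_N\rho(x)\,S_N\mu(y)\to0\qquad\text{for all }x\in\G,\ y\notin\Omega,
\]
since for $d>2$ we can use the same series, independent of the additional variables. Choose $a$ with $\Delta_a(y)\cap\Omega=\emptyset$. Let $2^{l_i}\le N<2^{l_{i+1}}$, where $l_i\ge a$, and put $\Lambda_i:=[N_i,N_i+2^{l_i})$. We always have $|\widehat\mu(m)|\le1$, and $|\widehat\mu(m)|\le\delta_i$ for $m\in[2^{l_i},2^{l_{i+1}})\setminus\Lambda_i$.

If $N\notin\Lambda_i$, then \eqref{E:off} gives $|S_N\mu(y)|\le2^a\delta_i$. Also $|S_N\rho(x)|\le\|\rho_i\|_*\|h_i\|_*$, so the product has modulus at most $2^a/i$.

If $N\in\Lambda_i$, then $|S_N\mu(y)|\le2^a$. Since $\widehat h_i(M_i)=0$, we have
\[
S_N\rho(x)=\rho_i(x)\,(S_{M_i}h_i)(x_{t_i},x_{t_i+1},\dots).
\]
This is zero if $\rho_i(x)=0$, and it has modulus at most $1/i$ if $\rho_{i+1}(x)\ne0$. The remaining case $\rho_i(x)\ne0=\rho_{i+1}(x)$ occurs for at most one $i$. This proves (a).

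(b) Suppose that the series of some $\tau\neq0$ converges over squares to zero outside $I\times\Omega$. Take $J$ and $C$ from Lemma~\ref{L:small}. There is an interval $J'\subset J$, of rank $a$ say, for which the quasi-measure $\la\theta,\varphi\ra:=\la\tau,\varphi\otimes\chi_{J'}\ra$ is non-zero. For large $i$ put $u_i:=S_{N_i+2^a}\theta$ and $v_i:=S_{2^{l_{i+1}}}\theta$. Both are step functions of rank $l_{i+1}$. Since $l_{i+1}\le2s_i$, Lemma~\ref{L:small} and \eqref{E:size} give
\begin{equation}\label{E:L2}
\|v_i-u_i\|_2\le2^{s_i}\,Cp_i/N_i\le C/i .
\end{equation}

Fix $y\in J'\setminus\Omega$. For large $i$ the kernel $D_{N_i}(y\oplus\cdot)$ vanishes on $\Omega$, because $N_i$ is a multiple of $2^{t_i}$. By \eqref{E:D2} and ($\Omega$1), it follows that $D_{N_i+2^a}(y\oplus\cdot)=\pm2^a\chi_{J'}$ on $\Omega$. As $\tau$ is supported in $\G\times\Omega$, we get
\[
u_i(x)=\pm2^{-a}S_{N_i+2^a}\tau(x,y)\to0\qquad\text{for every }x\in\G .
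\]

By Baire's theorem the $u_i$ are uniformly bounded on a portion $I'\cap\supp\theta$. For large $i$ they obey the same bound on every interval of rank $l_{i+1}$ in $I'$ that meets $\supp\theta$. On the other intervals of this rank, $v_i=0$. By \eqref{E:L2}, the functions $v_i$ are bounded in $L^2(I')$ and tend to zero in measure, so they tend to zero in $L^1(I')$. Hence $\theta(I'')=\lim\int_{I''}v_i=0$ for every interval $I''\subset I'$. This contradicts $I'\cap\supp\theta\ne\emptyset$ and completes the proof.
\end{proof}

\end{document}
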